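\documentclass[a4paper,12pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\oo}{\mathcal O}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rt}{\mathrm{R}_t}
\newcommand{\cl}{\mathrm{Cl}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}

\title{Steinitz classes of some tamely ramified nonabelian $l$-extensions:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
For a number field $k$ and a finite group $G$, let $\rt(k,G)$ be the set of
Steinitz classes of the tame $G$-extensions of $k$. Cobbe determined this set
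for the nonabelian group $C(l^n)\rtimes C(l)$, where $l$ is an odd prime and
$n\geq2$, and showed that this group is good. We give a short proof of his
theorem, for every $k$. Each realizable class is obtained in one step, from the
corestriction of the Kummer class of an element with three prime factors. The
same construction applies to the nonabelian group of order $l^3$ and
exponent $l$.

\section*{Introduction}
If $K/k$ is an extension of number fields, the $\oo_k$-module $\oo_K$ is
isomorphic to $\oo_k^{[K:k]-1}\oplus\mathfrak a$ for some ideal $\mathfrak a$.
The class $[\mathfrak a]\in\cl(k)$ depends only on the extension and is its
\emph{Steinitz class} $\st(K/k)$. The classes \emph{realizable} for a finite
group $G$ are the elements of
\[\rt(k,G)=\{\st(K/k):\ K/k\text{ tame and Galois},\ \gal(K/k)\cong G\}.\]

Throughout, $l$ is an odd prime. For $n\geq2$ let a generator of the cyclic
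group $C(l)$ act on $C(l^n)$ as the $(1+l^{n-1})$-th power map. The main theorem
of Cobbe's paper \cite{Cobbe} states that, for every number field $k$,
\[\rt(k,C(l^n)\rtimes C(l))=W(k,l^{n-1})^{\frac{l-1}{2}l},
\quad\text{where } W(k,r)=\norm_{k(\zeta_r)/k}\cl(k(\zeta_r)),\]
and that the group is good (Definition \ref{good}). For earlier results on
groups of order $l^3$ see Carter \cite{Carter} and Bruche \cite{Bruche}.

The difficult part is to construct the extensions. In \cite{Cobbe} they come
from Proposition 2.13 of \cite{CobbeJNT}. That result rests on the construction
of equivariant homomorphisms on an id\`ele class group, by a pigeonhole argument
and an extension lemma, and on a multiplication lemma which combines several
extensions. A further argument then identifies the Galois group: a group
computation in \cite{Cobbe}, or the Shafarevich--Weil theorem in the more
general treatment of Caputo and Cobbe \cite{CC}. Our proof needs none of these
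steps. We define a homomorphism from the absolute Galois group to the semidirect
product by a single cocycle, and read off its ramification from the double coset
formula. The results we quote are all classical and are stated in
Section~\ref{prelim}.

Several ingredients are due to others. Kummer generators with prime factors in
chosen ray classes are a traditional tool in this subject; see \cite{McCulloh},
\cite{Long} and \cite{Endo}. Corestriction is the cohomological form of the
wreath product method for split embedding problems with abelian kernel, which
goes back to Scholz \cite{Scholz}. The field $F$ in Lemma \ref{construction} is
the field $Z_{k_1/k,\mu,\tau}$ of \cite{CobbeJNT}, whose norm classes are
determined in Lemma 2.4 of that paper. Primes with different ramification
indices are also combined in \cite{CobbeJNT} and \cite{CC}. Lemma
\ref{necessary} specializes the argument with tame inertia in
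\cite[Section 2]{CC}. Our contribution is the direct construction in Lemmas
\ref{kummer} and \ref{construction}.

\section{Preliminary results}\label{prelim}
By a prime we always mean a finite prime, and $e_\p$ is the ramification index
of $\p$ in $K/k$. We begin with four standard results.

\begin{teo}\label{steinitz}
A tame Galois extension $K/k$ of odd degree has Steinitz class
\[\st(K/k)=\prod_\p[\p]^{\frac{e_\p-1}{2}\frac{[K:k]}{e_\p}}.\]
\end{teo}
\begin{proof}
The discriminant is $\prod_\p\p^{(e_\p-1)[K:k]/e_\p}$
\cite[Chapter III]{Lang}. In odd degree its square root represents the Steinitz
class, by a theorem of Artin; see \cite[Propositions 2.1 and 2.2]{AST}.
\end{proof}

For a number field $F$, an element $\alpha\in F^*$ and a positive integer $r$,
we write $\alpha\equiv1\pmod r$ if $v_\PP(\alpha-1)\geq v_\PP(r)$ for all
$\PP\mid r$. The ray class group modulo $r$ is the group of fractional ideals
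prime to $r$, modulo those generated by such elements. It maps onto $\cl(F)$.

\begin{teo}\label{cft}
Let $F$ be a number field.
\begin{enumerate}
\item[(a)] Every ray class of $F$ contains infinitely many primes of absolute
degree $1$.
\item[(b)] If $F/E$ is totally ramified at some prime, then
$\norm_{F/E}:\cl(F)\to\cl(E)$ is surjective.
\end{enumerate}
\end{teo}
\begin{proof}
See \cite[Chapter VIII, \S4]{Lang} and \cite[Theorem 10.1]{Washington}.
\end{proof}

\begin{prop}\label{tame}
In a tame Galois extension $K/k$ the inertia group of a prime above $\p$ is
cyclic. If $t$ generates it and $f$ is a Frobenius element at the same prime,
then $ftf^{-1}=t^N$, where $N=|\oo_k/\p|$.
\end{prop}
\begin{proof}
See \cite[Chapter VII, \S5]{NSW}.
\end{proof}

Put $\Omega=\gal(\bar k/k)$. All homomorphisms and cocycles on $\Omega$ and its
subgroups are continuous. The subscript of a restriction or a corestriction
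indicates its target group.

\begin{prop}[Double coset formula]\label{mackey}
Let $A$ be a finite $\Omega$-module, $H$ an open normal subgroup of $\Omega$ and
$I$ a closed subgroup of $\Omega$. For $\xi\in H^1(H,A)$ we have
\[\res_I\cores_\Omega\xi=\sum_{g\in I\backslash\Omega/H}
\cores_I\,g_*\res_{g^{-1}Ig\cap H}\xi,\]
where $g_*$ is the map induced by conjugation.
\end{prop}
\begin{proof}
See \cite[Chapter I, \S5]{NSW}.
\end{proof}

An \emph{inertia group above} a prime will mean the inertia subgroup in $\Omega$
of a place of $\bar k$ above that prime. The next lemma produces homomorphisms
to a semidirect product with known ramification. We write $\mu_m$ for the group
of $m$-th roots of unity, and multiply in $A\rtimes U$ by the rule
$(b,u)(b',u')=(b+ub',uu')$.

\begin{lemma}\label{kummer}
Let $\Omega$ act on a finite abelian group $A$ through a homomorphism
$\psi:\Omega\to U\subseteq\mathrm{Aut}(A)$. Let $F/k$ be a finite Galois
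extension, $H=\gal(\bar k/F)$, $m>1$ a power of $l$ and $\iota:\mu_m\to A$ a
homomorphism of $H$-modules. For every $\alpha\in F^*$ with
$\alpha\equiv1\pmod{m^3}$ there is a homomorphism $\rho:\Omega\to A\rtimes U$,
with second component $\psi$, such that the following holds for each prime $\p$
of $k$.
\begin{enumerate}
\item[(a)] If $\alpha$ is a unit at all primes above $\p$, then
$|\rho(I)|=|\psi(I)|$ for every inertia group $I$ above $\p$.
\item[(b)] Suppose that $\p$ splits completely in $F$, that $\psi$ is unramified
at $\p$, and that $\alpha$ has nonzero valuation $v$ at exactly one prime $\PP$
above $\p$. Then $\rho(I)=\iota(\mu_m^v)\subseteq A$ for every inertia group $I$
above $\PP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y^m=\alpha$ and let $\xi\in H^1(H,A)$ be the class of the cocycle
$h\mapsto\iota(h(y)/y)$. This class is independent of the choice of $y$. Choose
a cocycle $z$ representing $\cores_\Omega\xi$ and put
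\[\rho(g)=(z(g),\psi(g)).\]
The cocycle identity says that $\rho$ is a homomorphism.

If $J$ is an inertia group above a prime of $F$ at which $\alpha$ is a unit,
then $J\cap H$ fixes a root of $X^m-\alpha$. Indeed, if the prime does not
divide $l$, the polynomial has separable reduction; if it divides $l$, the
congruence $\alpha\equiv1\pmod{m^3}$ and Hensel's lemma give a root in the
completion of $F$. Hence
\begin{equation}\label{vanish}\res_{J\cap H}\xi=0.\end{equation}

(a) Each $g^{-1}Ig$ is an inertia group above $\p$, so by (\ref{vanish}) every
term of the double coset formula vanishes. Thus there is $b\in A$ with
$z(h)=\psi(h)b-b$ for all $h\in I$, and $\rho$ and $\psi$ have the same kernel
on $I$.

(b) Now $I\subseteq H$ and the sum runs over $\Omega/H$. For $g\notin H$ the
group $g^{-1}Ig$ lies above $g^{-1}\PP\neq\PP$, so the corresponding term
vanishes by (\ref{vanish}). Hence $\res_I\cores_\Omega\xi=\res_I\xi$. As $I$
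acts trivially on $A$, this means that
\[\rho(h)=(\iota(h(y)/y),1)\qquad\text{for all }h\in I.\]
Since $v\neq0$ we have $\PP\nmid l$, so $I$ fixes the $m$-th roots of all units
at $\PP$. Therefore, if $\pi$ is a uniformizer at $\PP$, the character
$h\mapsto h(y)/y$ of $I$ is the $v$-th power of the tame character
$h\mapsto h(\pi^{1/m})/\pi^{1/m}$, which maps $I$ onto $\mu_m$.
\end{proof}

For $l$-groups the definition of a good group in \cite{Cobbe} takes the
following form. (The element $\alpha_{K/k}$ appearing there is $1$, since the
order is odd.)

\begin{defn}\label{good}
A finite $l$-group $G$ is \emph{good} if, for every number field $k$:
\begin{enumerate}
\item $\rt(k,G)$ is a subgroup of $\cl(k)$;
\item it contains $[\p]^{\frac{e_\p-1}{2}\frac{|G|}{e_\p}}$ for every tame
$G$-extension of $k$ and every prime $\p$;
\item it contains $[\p]^{\frac{l-1}{2}\frac{|G|}{e_\p}}$, and hence its square,
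for every tame $G$-extension of $k$ and every ramified prime $\p$;
\item given an integer $a\geq1$, each of its elements is the Steinitz class of a
tame $G$-extension in which every nontrivial subextension ramifies at some prime
that is unramified in $k(\zeta_a)/k$.
\end{enumerate}
\end{defn}

\section{The groups $C(l^n)\rtimes C(l)$}
Fix $n\geq2$ and put
\[m=l^n,\qquad A=\Z/m\Z,\qquad
U=\{u\in(\Z/m\Z)^*:\ u\equiv1\ (\mathrm{mod}\ l^{n-1})\}.\]
Then $U$ is the subgroup of order $l$ of the cyclic group $(\Z/m\Z)^*$. It is
generated by $1+l^{n-1}$, so the group under study is $G=A\rtimes U$, of order
$lm$. We also put $E=k(\zeta_{l^{n-1}})$, so that
$W(k,l^{n-1})=\norm_{E/k}\cl(E)$.

\begin{lemma}\label{construction}
Let $x\in W(k,l^{n-1})$ and let $a\geq1$ be an integer. There is a tame
$G$-extension $K/k$ with $\st(K/k)=x^{\frac{l-1}{2}l}$ which is unramified at
the primes dividing $a$ and has no nontrivial unramified subextension.
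\end{lemma}
\begin{proof}
\emph{The field $F$.} Choose a prime number $q\equiv1\pmod l$ which is
unramified in $k$ and does not divide $a$. The extension $k(\zeta_q)/k$ is
cyclic of degree $q-1$, totally ramified at every prime above $q$ and unramified
at all other primes. So it gives a character $\psi:\Omega\to U$ which maps the
inertia groups above $q$ onto $U$ and is trivial on all other inertia groups.
We let $\Omega$ act on $A$ through $\psi$.

Let $\chi:\Omega\to(\Z/m\Z)^*$ be the cyclotomic character and let $F$ be the
fixed field of $H=\ker(\chi\psi^{-1})$. Then $F/k$ is Galois and unramified
outside $lq$, and there is an isomorphism of $H$-modules $\iota:\mu_m\to A$.

Since $\gal(\bar k/E)=\chi^{-1}(U)$, the field $F$ contains $E$ and
$\chi\psi^{-1}$ embeds $\gal(F/E)$ in $U$. An inertia group above $q$ lies in
$\ker\chi$, so it fixes $E$ and is mapped onto $U$ by $\chi\psi^{-1}$. Hence
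$F/E$ is totally ramified above $q$. By Theorem \ref{cft}(b) there is a ray
class $c$ of $F$ modulo $m^3$ whose norm to $\cl(k)$ is $x$.

\emph{Three primes.} By Theorem \ref{cft}(a) we can choose primes of $F$ of
absolute degree $1$,
\[\PP_1\in c^{\frac{1+l}{2}},\qquad \PP_2\in c^{\frac{1-l}{2}},\qquad
\PP_3\in c^{-1},\]
above three distinct prime numbers not dividing $alq$. The primes
$\p_i=\norm_{F/k}\PP_i$ split completely in $F$ and satisfy
\[[\p_1\p_2]=x,\qquad[\p_3]=x^{-1}.\]
The ray class of $\PP_1\PP_2^{-1}\PP_3^l$ is trivial, so there is
$\alpha\in F^*$ with
\[\alpha\oo_F=\PP_1\PP_2^{-1}\PP_3^{l},\qquad\alpha\equiv1\pmod{m^3}.\]

\emph{The extension.} Let $\rho:\Omega\to G$ be given by Lemma \ref{kummer} and
let $K$ be the fixed field of its kernel. The image of an inertia group above
$\PP_1$ is $A$, and the image of one above $q$ projects onto $U$. So the images
of the inertia groups generate $G$. It follows that $\gal(K/k)\cong G$ and that
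$K/k$ has no nontrivial unramified subextension. By Lemma \ref{kummer},
\[e_\p=\begin{cases}
m&\text{if $\p=\p_1$ or $\p=\p_2$,}\\
m/l&\text{if $\p=\p_3$,}\\
l&\text{if $\p\mid q$,}\\
1&\text{otherwise.}\end{cases}\]
In particular no prime dividing $al$ ramifies, and the $l$-extension $K/k$ is
tame. The product of the primes above $q$ is the principal ideal $q\oo_k$, so
Theorem \ref{steinitz} gives
\[\st(K/k)=[q\oo_k]^{\frac{l-1}{2}m}\,[\p_1\p_2]^{\frac{m-1}{2}l}\,
[\p_3]^{\frac{m-l}{2}l}
=x^{\frac{m-1}{2}l-\frac{m-l}{2}l}=x^{\frac{l-1}{2}l}.\qedhere\]
\end{proof}

The other inclusion follows from a restriction on the ramified primes.

\begin{lemma}\label{necessary}
If $\p$ ramifies in a tame $G$-extension of $k$, then $\p^{m/e_\p}$ is the norm
of an ideal of $E$.
\end{lemma}
\begin{proof}
For $(b,u)\in G$ we have $(b,u)^l=((1+u+\dots+u^{l-1})b,1)$, which lies in $lA$
because $u\equiv1\pmod l$. The subgroup $lA$ is central of order $m/l$. So all
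$l$-th powers in $G$ are central, and the order of every element divides $m$.

Take $t$, $f$ and $N$ as in Proposition \ref{tame}. The order $e=e_\p$ of $t$
satisfies $l\mid e\mid m$, and $l\nmid N$ by tameness. Since $f^l$ commutes with
$t$, we have $N^l\equiv1\pmod e$. The kernel of $(\Z/m\Z)^*\to(\Z/e\Z)^*$ has
order $m/e$, so $(N^{m/e})^l\equiv1\pmod m$. Hence the class of $N^{m/e}$ lies
in $U$, that is,
\[N^{m/e}\equiv1\pmod{l^{n-1}}.\]
The residue degree $d$ of $\p$ in $E$ is the order of $N$ modulo $l^{n-1}$, so
it divides $m/e$. Since $\p^d$ is the norm of a prime of $E$, the lemma follows.
\end{proof}

\begin{teo}[Cobbe]\label{main}
For every number field $k$, every odd prime $l$ and every $n\geq2$,
\[\rt(k,C(l^n)\rtimes C(l))=W(k,l^{n-1})^{\frac{l-1}{2}l},\]
and $C(l^n)\rtimes C(l)$ is a good group.
\end{teo}
\begin{proof}
Call $R$ the group on the right. Lemma \ref{construction} gives
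$R\subseteq\rt(k,G)$. If $\p$ ramifies in a tame $G$-extension, then by Lemma
\ref{necessary}
\[[\p]^{\frac{l-1}{2}\frac{|G|}{e_\p}}
=\bigl([\p]^{m/e_\p}\bigr)^{\frac{l-1}{2}l}\in R.\]
As $l-1$ divides $e_\p-1$, also $[\p]^{\frac{e_\p-1}{2}\frac{|G|}{e_\p}}\in R$;
for unramified $\p$ this class is trivial. Theorem \ref{steinitz} now gives
$\rt(k,G)\subseteq R$. This proves the formula together with conditions 1, 2 and
3 of Definition \ref{good}. Condition 4 follows from Lemma \ref{construction},
because a prime not dividing $a$ is unramified in $k(\zeta_a)/k$.
\end{proof}

\section{Nonabelian groups of order $l^3$}
There are two nonabelian groups of order $l^3$. The one of exponent $l^2$ is the
case $n=2$ of Theorem \ref{main}. For the one of exponent $l$ the realizable
classes were found by Bruche \cite{Bruche}, and goodness was proved in
\cite{Cobbe}. These results also follow from Lemma \ref{kummer}.

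\begin{prop}
The nonabelian group $G$ of order $l^3$ and exponent $l$ is good, and for every
number field $k$
\[\rt(k,G)=W(k,l)^{\frac{l-1}{2}l^2}.\]
\end{prop}
\begin{proof}
Write $G=A\rtimes U$, where now $A=\F_l^2$ and $U$ is generated by
$(b_1,b_2)\mapsto(b_1,b_1+b_2)$. Given $x\in W(k,l)$ and $a\geq1$, choose $q$
and $\psi:\Omega\to U$ as in Lemma \ref{construction}. Let $F$ be the compositum
of $k(\zeta_l)$ and the fixed field of $\ker\psi$. Then $\gal(\bar k/F)$ acts
trivially on $\mu_l$ and on $A$, so we may take for $\iota$ an isomorphism from
$\mu_l$ onto the line $\F_l\times0$.

Since $F/k(\zeta_l)$ is totally ramified above $q$, some ray class $c$ of $F$
modulo $l^3$ has norm $x$. Choose $\PP_1\in c^2$ and $\PP_2\in c^{-1}$ of
absolute degree $1$, above distinct prime numbers not dividing $alq$, and put
$\p_i=\norm_{F/k}\PP_i$. Apply Lemma \ref{kummer}, with $m=l$, to a generator
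$\alpha\equiv1\pmod{l^3}$ of $\PP_1\PP_2^2$. The subgroup generated by the
images of the inertia groups projects onto $U$. Its intersection with $A$ is
therefore $U$-stable; it contains $\F_l\times0$, so it is $A$. We obtain a
$G$-extension with no nontrivial unramified subextension. It ramifies exactly at
$\p_1$, $\p_2$ and the primes above $q$, always with index $l$. So it is tame
and unramified at the primes dividing $a$, and its Steinitz class is
\[[q\p_1\p_2]^{\frac{l-1}{2}l^2}=x^{\frac{l-1}{2}l^2}.\]

Conversely, let $\p$ ramify in a tame $G$-extension. In Proposition \ref{tame}
we have $t^l=f^l=1$, so $e_\p=l$ and $N\equiv N^l\equiv1\pmod l$. Thus $\p$
splits completely in $k(\zeta_l)$ and $[\p]\in W(k,l)$. With Theorem
\ref{steinitz} this gives the formula and conditions 1, 2 and 3 of Definition
\ref{good}, and the construction above gives condition 4.
\end{proof}

\begin{thebibliography}{99}

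\bibitem{AST}
A.~Al Uartassi, B.~Soda{\"\i}gui and M.~Taous.
\newblock Classes de Steinitz d'extensions galoisiennes non ramifi\'ees.
\newblock {\em Acta Arith.}, 219(1):53--80, 2025.
\newblock Numbering as in the English version, arXiv:2611.29770.

\bibitem{Bruche}
C.~Bruche.
\newblock Classes de Steinitz d'extensions non ab\'eliennes de degr\'e $p^3$.
\newblock {\em Acta Arith.}, 137(2):177--191, 2009.

\bibitem{CC}
L.~Caputo and A.~Cobbe.
\newblock An explicit candidate for the set of Steinitz classes of tame Galois
extensions with fixed Galois group of odd order.
\newblock {\em Proc. London Math. Soc. (3)}, 107, 2013. arXiv:1111.1850.

\bibitem{Carter}
J.~E. Carter.
\newblock Steinitz classes of nonabelian extensions of degree $p^3$.
\newblock {\em Acta Arith.}, 78(3):297--303, 1997.

\bibitem{CobbeJNT}
A.~Cobbe.
\newblock Steinitz classes of tamely ramified Galois extensions of algebraic
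number fields.
\newblock {\em J. Number Theory}, 130, 2010.
\newblock Numbering as in arXiv:0910.5080v1.

\bibitem{Cobbe}
A.~Cobbe.
\newblock Steinitz classes of tamely ramified nonabelian extensions of odd prime
power order.
\newblock {\em Acta Arith.}, 149, 2011. arXiv:1001.3369.

\bibitem{Endo}
L.~P. Endo.
\newblock {\em Steinitz classes of tamely ramified Galois extensions of
algebraic number fields}.
\newblock PhD thesis, University of Illinois at Urbana-Champaign, 1975.

\bibitem{Lang}
S.~Lang.
\newblock {\em Algebraic number theory}.
\newblock GTM 110. Springer, second edition, 1994.

\bibitem{Long}
R.~L. Long.
\newblock Steinitz classes of cyclic extensions of prime degree.
\newblock {\em J. Reine Angew. Math.}, 250:87--98, 1971.

\bibitem{McCulloh}
L.~R. McCulloh.
\newblock Cyclic extensions without relative integral bases.
\newblock {\em Proc. Amer. Math. Soc.}, 17:1191--1194, 1966.

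\bibitem{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Grundlehren 323. Springer, second edition, 2008.

\bibitem{Scholz}
A.~Scholz.
\newblock \"Uber die Bildung algebraischer Zahlk\"orper mit aufl\"osbarer
Galoisscher Gruppe.
\newblock {\em Math. Z.}, 30:332--356, 1929.

\bibitem{Washington}
L.~C. Washington.
\newblock {\em Introduction to cyclotomic fields}.
\newblock GTM 83. Springer, second edition, 1997.

\end{thebibliography}
\end{document}
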